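\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\monster}{\mathcal U}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\tp}{tp}

\title{Type decomposition for NIP types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simon proved that in an NIP theory every type is compressible up to a generically stable partial type. We prove this for every NIP type in an arbitrary theory. We also show that there is a least partial type with this property, and we describe it. In an NIP theory, it defines a symmetric and transitive independence relation over arbitrary sets. An example shows that the decomposition can fail for an NIP formula.
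\end{abstract}

\section*{Introduction}

Stability and distality are the two extreme forms of the NIP condition. In a stable theory, types are definable. In a distal theory \cite{distal}, every type $\tp(a/A)$ is \emph{compressible}: given $\phi(x;y)$, the $\phi$-type of $a$ over any finite part of $A$ follows from a single formula of $\tp(a/A)$, which can be taken to be an instance of a fixed formula $\zeta(x;t)$.

Simon's decomposition theorem \cite[Theorem 4.1]{decomp} says that every type in an NIP theory combines these two behaviours. Let $(A,a)$ be the structure induced on $A$ by the $a$-definable sets and let $(A',a)$ be an $|A|^+$-saturated elementary extension of it. The theorem provides a global partial type $\pi(x)$, generically stable over $A$ and consistent with $\tp(a/A)$, such that for every global type $q(y)$ finitely satisfiable in $A$,
\begin{equation}\label{eq_weak}
b\models q|A' \ \text{ and }\ a\models \pi|A'b \quad\Longrightarrow\quad b\models q|Aa.
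\end{equation}
With the condition involving $\pi$ removed, this implication characterizes compressibility. One therefore regards $\pi$ as the stable part of $\tp(a/A)$.

This is a statement about one type, but its proof needs NIP well beyond that type: it shrinks Morley sequences of arbitrary types $q$ over arbitrary parameters. Moreover, $\pi$ is built by a series of choices, so it is not clear that one may speak of \emph{the} stable part. Our main result (Theorem \ref{th_main}) settles both points.

\begin{thm}\label{th_intro}
Let $T$ be any theory and let $p=\tp(a/A)$ be an NIP type. There is a partial type $\pi\supseteq p$, generically stable over $A$, with the following properties, where $q$ ranges over the global types finitely satisfiable in $A$.

\textbf{(1)} Decomposition: if $b\models q|A'$ and $a\models \pi|A'b$, then $b\models q|A'a$.

\textbf{(2)} Minimality: $\pi$ is contained in every partial type which is Ind-definable over $A$, contains $p$ and satisfies \eqref{eq_weak} for all $q$.

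\textbf{(3)} Description: for $B\supseteq A$, we have $a\models\pi|B$ if and only if the following holds for all $q$. Whenever $I+F$ is a Morley sequence of $q$ over $A$ and $I$ is an infinite Morley sequence of $q$ over $Aa$, some conjugate of $F$ over $Aa$ is a Morley sequence of $q$ over $B$.
\end{thm}

Minimality is new even when $T$ is NIP. The theorem has the following finitary consequence, which extends \cite[Theorem 0.1]{decomp}. Given a formula $\eta(x_0,\dots,x_{m-1})$, call a set \emph{$\eta$-large} if some $m$-tuple of its elements satisfies $\eta$.

\begin{thm}\label{th_finite}
Let $T$ be any theory, $X$ an NIP set definable without parameters, and $\phi(x;y)$ a formula. There are formulas $\zeta(x;t,u)$ and $\eta(\bar x;u)$ such that for every $a\in X$ and every set $A$ with $|A|\geq 2$, some $d\in A^{|u|}$ has the following properties. Call the sets $\zeta(x;e,d)\wedge\phi(x;b)$ and $\zeta(x;e,d)\wedge\neg\phi(x;b)$ the two \emph{halves} of $(e,b)$.

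\textbf{(1)} For all $e,b\in A$, a half of $(e,b)$ which contains $a$ is $\eta(\bar x;d)$-large.

\textbf{(2)} For every finite $A_0\subseteq A$ there is $e\in A$ such that $\zeta(a;e,d)$ holds and, for all $b\in A_0$, only one half of $(e,b)$ is $\eta(\bar x;d)$-large.
\end{thm}

Several results first proved for NIP theories are now known for NIP formulas. These include uniform definability of types over finite sets \cite{EsK}, uniform honest definitions \cite{BKS} and the definable $(p,q)$-theorem \cite{BKR}. Likewise Chernikov \cite{Ch}, who first obtained proper sample compression in NIP theories from the decomposition theorem, has proved it for all VC classes. The decomposition theorem itself does not localize in this way: Theorem \ref{th_example} gives a formula of VC-dimension at most 2 for which it fails. The base set in that example is not a model, and we do not know whether the theorem holds for NIP formulas over models.

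\smallskip
Our starting point is taken from \cite{decomp}: the stable part of $a$ in the direction of $q$ is carried by a suitably maximal Morley sequence of $q$, placed after a Morley sequence over $Aa$. The difficulty is to move that sequence to another position while keeping it generic. Simon does this with the theory of strong domination from \cite{distal}. We use a short exchange argument instead (Proposition \ref{prop_exchange}). It only requires a bound on alternation for formulas of one special shape, and that bound follows from NIP for $p$ (Lemma \ref{lem_alt}). Generically stable partial types were studied further by Kaplan, Ramsey and Simon \cite{KRS}, who proved that every type lies in a largest one. We use their result to put the different directions $q$ together.

\smallskip
Section \ref{sec_prel} collects facts on Morley sequences and NIP types, and Section \ref{sec_gs} does the same for generically stable partial types. In Section \ref{sec_exchange} we construct the stable part of $p$ in the direction of one invariant type. Section \ref{sec_main} contains the main theorem, its corollaries, the independence relation and the example.

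\section{Preliminaries}\label{sec_prel}

We fix a complete theory $T$ in a one-sorted language $L$, with monster model $\monster$. Nothing is assumed about $T$. Parameter sets and sequences are small, definable sets may have parameters anywhere in $\monster$, and $\phi^1,\phi^0$ stand for $\phi,\neg\phi$.

The structure $(A,a)$ has universe $A$ and a predicate for the trace of each $a$-definable set. Any elementary extension of it can be written $(A',a)$ with $A\subseteq A'\subset\monster$, and then $\tp(A'/Aa)$ is finitely satisfiable in $A$.

\begin{fact}[{\cite[Lemma 3.3]{decomp}}]\label{fact_compr}
Let $(A,a)\prec(A',a)$ be $|A|^+$-saturated. Then $\tp(a/A)$ is compressible if and only if $\tp_x(a/A')\cup q(y)|A'$ implies a complete type over $A'$ for every global $q$ finitely satisfiable in $A$.
\end{fact}

\subsection{Morley sequences}

We refer to \cite[Chapter 2]{guide} for the following. Let $q$ be a global $A$-invariant type and $B\supseteq A$. A sequence $(b_i)$, indexed by any linear order, is \emph{Morley over $B$} if $b_i\models q|Bb_{<i}$ for all $i$. Such a sequence is $B$-indiscernible, and its type over $B$ depends only on the index order. A sequence is Morley over $B$ if and only if all its finite subsequences are. A concatenation $I+J$ is Morley over $B$ if and only if $I$ is Morley over $B$ and $J$ is Morley over $BI$. If $G_0+G_1+\cdots$ is Morley over $B$ and the $G_k$ have the same order type, then $(G_k)_{k<\omega}$ is a $B$-indiscernible sequence of tuples.

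In a product $q\otimes r$, the left factor is realized last. We write $q^{(n)}$ for the type of a Morley sequence of length $n$. A type finitely satisfiable in $A$ has a global extension with the same property. If $\tp(b/Bc)$ and $\tp(c/B)$ are finitely satisfiable in $A$, so is $\tp(bc/B)$. In particular, products preserve finite satisfiability in $A$.

\subsection{NIP types}

A partial type $P(x)$ over $A$ is \emph{NIP} if no formula $\phi(x;y)$ shatters an infinite set of realizations of $P$. Extensions of NIP types are NIP.

\begin{fact}\label{fact_nip}
(1) The type $P$ is NIP if and only if, for all $a\models P$, $\phi(x;y)\in L(A)$ and $A$-indiscernible $(b_i)_{i<\omega}$, the truth value of $\phi(a;b_i)$ is eventually constant.

(2) If $P$ is NIP, $(a_i)_{i<\omega}$ is an $A$-indiscernible sequence of realizations of $P$ and $D$ is a definable set, then the truth value of $a_i\in D$ is eventually constant.

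(3) If each $\tp(a_i/A)$ is NIP, then so is $\tp(a_1\dots a_n/A)$.
\end{fact}

See \cite[Section 2.2]{EK}; the last point is from \cite[Theorem 4.11]{KOU}. By compactness, the number of alternations in (1) is bounded in terms of $P$ and $\phi$.

In the next lemma, neither the $c_i$ nor the parameters of $D$ need have NIP type. The argument is related to the proof by Chernikov and Simon that bounded formulas in pairs are NIP \cite[Section 2]{CS1}.

\begin{lemma}\label{lem_alt}
Let $P(x)$ be an NIP partial type over $A$, $\sigma(x,z)\in L(A)$, $(c_i)_{i<\omega}$ an $A$-indiscernible sequence and $D$ a definable set. It is impossible that $\sigma(\monster,c_i)\cap D$ contains a realization of $P$ for all even $i$ and is empty for all odd $i$.
\end{lemma}
\begin{proof}
Assume otherwise and pick $a_i\models P$ in $\sigma(\monster,c_{2i})\cap D$. Let $r$ be the global limit type of $(a_i)$ along a non-principal ultrafilter. It contains $P$ and $x\in D$, and it is invariant over $B=A\cup\{a_i:i<\omega\}$.

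We claim that if $C$ is a small set of realizations of $P$, then $r|AC$ is consistent with $x\notin D$. Take $\psi(x;e)\in r$, where $\psi\in L(A)$ and $e$ is a finite tuple of members of $C$. The formula $\exists x(\sigma(x,z)\wedge\psi(x;e))$ holds of $c_{2i}$ for infinitely many $i$. Since $\tp(e/A)$ is NIP, it holds of $c_j$ for some odd $j$. A witness satisfies $\psi(x;e)$ and lies outside $D$. This proves the claim.

We can thus choose inductively $a'_k\models r|Ba'_{<k}$ such that $a'_k\in D$ exactly when $k$ is even. This is a Morley sequence of $r$ over $B$, hence an $A$-indiscernible sequence of realizations of $P$. It contradicts Fact \ref{fact_nip}(2).
\end{proof}

\section{Generically stable partial types}\label{sec_gs}

We recall the notions of \cite[Section 2]{decomp}. A global partial type $\pi(x)$ is a consistent set of formulas over $\monster$ closed under conjunction and consequence. A definable set is \emph{$\pi$-small} if its complement belongs to $\pi$. Thus $a\models\pi|B$ means that $a$ lies in no $\pi$-small $B$-definable set, or equivalently that $\tp(a/B)\cup\pi$ is consistent. This gives \emph{extension}: if $a\models\pi|B$ and $C\supseteq B$, then some $a'\equiv_B a$ realizes $\pi|C$. When $\pi$ is $B$-invariant, we may move $C$ over $B$ instead of moving $a$.

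The type $\pi$ is \emph{Ind-definable over $A$} if for each $\psi(x;z)$, the set $\{d:\psi(x;d)\in\pi\}$ is a union of $A$-definable sets. A consistent union of such types generates such a type. If $q$ is $A$-invariant and $B\supseteq A$, then $(a,b)$ realizes $(\pi\otimes q)|B$ exactly when $b\models q|B$ and $a\models\pi|Bb$.

\begin{fact}[{\cite[Lemma 2.4]{decomp}}]\label{fact_heir}
Let $\pi$ be Ind-definable over $A\subseteq B$. If $a\models\pi|B$ and $\tp(C/Ba)$ is finitely satisfiable in $B$, then $a\models\pi|BC$.
\end{fact}

Let $\pi$ be Ind-definable over $A$. A \emph{$\pi$-sequence} is a sequence $(a_k)$ with $a_k\models\pi|Aa_{<k}$ for all $k$. The $\pi$-sequences of length $\omega$ are the realizations of a partial type $E_\pi(x_0,x_1,\dots)$ over $A$ \cite[Lemma 2.2]{decomp}. We say that $\pi$ is \emph{generically stable over $A$} if, in addition, no $\pi$-small set contains an infinite $\pi$-sequence.

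\begin{lemma}\label{lem_large}
Let $\pi$ be generically stable over $A$. A definable set $D$ is $\pi$-small if and only if there is $\eta\in E_\pi$ such that $D$ is not $\eta$-large.
\end{lemma}
\begin{proof}
If $D$ is not small, then $\pi$ is consistent with $x\in D$, so we can build an infinite $\pi$-sequence inside $D$. If $D$ is small, then $E_\pi\cup\{x_k\in D:k<\omega\}$ is inconsistent, and compactness gives $\eta$.
\end{proof}

Kaplan, Ramsey and Simon \cite[Corollary 1.9]{KRS} proved that, in any theory and for any $p\in S(B)$, there is a largest partial type generically stable over $B$ and consistent with $p$. We use this in the following form.

\begin{lemma}\label{lem_join}
Let $(\pi_i)$ be a family of partial types generically stable over $A$. Assume that $B\supseteq A$ and $a\models\pi_i|B$ for all $i$. Then the $\pi_i$ generate a consistent partial type $\pi$, which is generically stable over $A$, and $a\models\pi|B$.
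\end{lemma}
\begin{proof}
Each $\pi_i\cup\tp(a/B)$ generates a type generically stable over $B$. All these lie in a largest one, so $\pi\cup\tp(a/B)$ is consistent. A $\pi$-sequence is a $\pi_i$-sequence for every $i$, and a $\pi$-small set is covered by finitely many sets, each small for some $\pi_i$. Generic stability follows.
\end{proof}

\section{Exchanging blocks}\label{sec_exchange}

In this section, $p=\tp(a/A)$ is an NIP type and $q(y)$ is a global $A$-invariant type. All Morley sequences are Morley sequences of $q$.

\begin{defi}
Let $F$ be a Morley sequence over $A$.

-- $F$ is \emph{movable} for $a$ if there is an infinite sequence $I$, Morley over $Aa$, such that $I+F$ is Morley over $A$.

-- $F$ is \emph{absorbing} for $a$ if whenever $F+J$ is Morley over $A$, the sequence $J$ is Morley over $Aa$.
\end{defi}

Both properties depend only on $\tp(aF/A)$. Movable sequences correspond to the class $\Omega$ of \cite[Section 4]{decomp}. The next lemma, a form of the sliding used in \cite{distal}, explains their name.

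\begin{lemma}\label{lem_slide}
If $F$ is movable for $a$ and $J_0+J_1$ is Morley over $Aa$, then there is $G\equiv_{Aa}F$ such that $J_0+G+J_1$ is Morley over $A$.
\end{lemma}
\begin{proof}
Let $I$ witness that $F$ is movable and let $I'$ be an infinite Morley sequence over $AaIF$. Then $I+F+I'$ is Morley over $A$ and $I+I'$ is Morley over $Aa$. Any finite part of $(J_0,J_1)$ is conjugate over $Aa$ to a finite part of $(I,I')$. The conditions on $G$ are therefore finitely satisfiable.
\end{proof}

\begin{lemma}\label{lem_exist}
Some sequence is both movable and absorbing for $a$.
\end{lemma}
\begin{proof}
Let $I$ be Morley over $Aa$, indexed by $\mathbb Z$. Consider the Morley sequences over $A$ which have $I$ as an initial segment. A finite part of such a sequence is preceded by infinitely many terms of $I$, so by compactness they are all movable. Suppose that none is absorbing.

For $\alpha<(|T|+|A|)^+$ we choose finite sequences $J_\alpha$, $K_\alpha$ so that $F_\alpha=I+\sum_{\beta<\alpha}(J_\beta+K_\beta)$ is always Morley over $A$. Since $F_\alpha$ is not absorbing, there is a finite $J_\alpha$, of length $n$ say, which is Morley over $AF_\alpha$ but not over $Aa$. Pick $\phi_\alpha(x;\bar y)\in L(A)$ with $\phi_\alpha(a;\bar y)\in q^{(n)}$ and $\models\neg\phi_\alpha(a;J_\alpha)$. Let $K_\alpha$ be Morley of length $n$ over $AaF_\alpha J_\alpha$, so that $\phi_\alpha(a;K_\alpha)$ holds.

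Some formula $\phi(x;\bar y)$ occurs as $\phi_\alpha$ for infinitely many indices $\alpha_0<\alpha_1<\cdots$. Then $\phi(a;\bar y)$ alternates along the $A$-indiscernible sequence $J_{\alpha_0},K_{\alpha_0},J_{\alpha_1},K_{\alpha_1},\dots$, which contradicts NIP for $p$.
\end{proof}

Given a Morley sequence $F$ over $A$, an \emph{$F$-block} is a Morley sequence $G$ over $A$ with the same order type as $F$. For such a $G$ we set
\[ X^F_G=\{a'\in\monster^{|x|} : a'G\equiv_A aF\}. \]
This is a non-empty set of realizations of $p$, type-definable over $AG$. Let $B\supseteq A$. All $F$-blocks that are Morley over $B$ are conjugate over $B$, so a $B$-definable set meets $X^F_G$ either for all of them or for none.

The next proposition is the heart of the paper.

\begin{prop}[Exchange]\label{prop_exchange}
Let $F$ be absorbing and $F'$ movable for $a$. Let $G_0+G_1+\cdots$ be a Morley sequence over $A$ made of $F$-blocks, and let $D$ be definable over $B\supseteq A$. If $D$ meets every $X^F_{G_k}$, then $D$ meets $X^{F'}_H$ for every $F'$-block $H$ which is Morley over $B$.
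\end{prop}
\begin{proof}
Suppose not. By compactness there is $\sigma(x,\bar y)\in\tp(aF'/A)$ such that $\sigma(\monster,H)\cap D=\emptyset$ for every $F'$-block $H$ that is Morley over $B$. Pick $a_k\in D\cap X^F_{G_k}$, and let $H_0+H_1+\cdots$ be a Morley sequence over $BG_0G_1\ldots$ made of $F'$-blocks.

We trade the $G_k$, one at a time, for $F'$-blocks $H'_k$ with $a_k\in X^{F'}_{H'_k}$. We do so in such a way that for every $k$ the sequence
\[ S_k=\sum_{j\geq k}G_j+\sum_{j<k}(H'_j+H_j)+\sum_{j\geq k}H_j \]
is Morley over $A$. This holds for $k=0$. Assume that it holds for $k$, and write $S_k=G_k+J_0+J_1$ with $J_1=\sum_{j\geq k}H_j$. As $a_kG_k\equiv_A aF$, the block $G_k$ is absorbing for $a_k$. Hence $J_0+J_1$ is Morley over $Aa_k$. As $a_k\equiv_A a$, Lemma \ref{lem_slide} gives $H'_k$ such that $a_kH'_k\equiv_A aF'$ and $J_0+H'_k+J_1$ is Morley over $A$. This last sequence is $S_{k+1}$.

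Every finite part of $H'_0+H_0+H'_1+H_1+\cdots$ lies in some $S_k$. So this sequence is Morley over $A$, and its blocks form an $A$-indiscernible sequence. But $\sigma(\monster,H'_k)\cap D$ contains $a_k\models p$, whereas $\sigma(\monster,H_k)\cap D$ is empty. This contradicts Lemma \ref{lem_alt}.
\end{proof}

Now fix $F$ movable and absorbing for $a$. Let $\pi_q(x)$ be the set of formulas $\psi(x;d)$ that hold on all of $X^F_G$, where $G$ is any $F$-block Morley over $Ad$. This is an $A$-invariant global partial type containing $p$.

\begin{prop}\label{prop_descr}
For $B\supseteq A$, the following are equivalent:

(a) $a\models\pi_q|B$;

(b) some conjugate of $F$ over $Aa$ is Morley over $B$;

(c) every sequence movable for $a$ has a conjugate over $Aa$ which is Morley over $B$.

\noindent In particular, $\pi_q$ does not depend on the choice of $F$.
\end{prop}
\begin{proof}
Let $F'$ be Morley over $A$ and let $H$ be an $F'$-block Morley over $B$. By compactness and an automorphism over $B$, some conjugate of $F'$ over $Aa$ is Morley over $B$ if and only if every $B$-definable set containing $a$ meets $X^{F'}_H$. For $F'=F$, this gives the equivalence of (a) and (b). Also (c) implies (b), since $F$ is movable.

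Assume (a), let $F'$ be movable and let $D\ni a$ be $B$-definable. Then $D$ meets $X^F_{G_k}$ for each block of a Morley sequence $G_0+G_1+\cdots$ over $B$. By exchange it meets $X^{F'}_H$. Thus (c) holds.
\end{proof}

By invariance, the corresponding statement holds for every realization of $p$.

\begin{prop}\label{prop_gs}
The type $\pi_q$ is generically stable over $A$.
\end{prop}
\begin{proof}
Let $E(x_0,x_1,\dots)$ be the partial type over $A$ which says that there is a Morley sequence $G_0+G_1+\cdots$ over $A$, made of $F$-blocks, with $x_k\in X^F_{G_k}$ for all $k$. A definable set which is not $\pi_q$-small contains all the terms of a realization of $E$: take the $G_k$ Morley over its parameters. The converse is exchange with $F'=F$. By compactness, $\psi(x;d)\in\pi_q$ if and only if for some $\eta(x_0,\dots,x_{m-1})\in E$ we have
\[ \models\forall\bar x\Big(\eta(\bar x)\to\bigvee_{k<m}\psi(x_k;d)\Big). \]
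So $\pi_q$ is Ind-definable over $A$, and it remains to see that every $\pi_q$-sequence $(a_k)_{k<\omega}$ realizes $E$.

By compactness it suffices to find, for each $n$, a Morley sequence $G_0+\dots+G_{n-1}$ over $A$ with $a_k\in X^F_{G_k}$ for $k<n$. Suppose that we have one for $n$. By extension we may move it over $Aa_{<n}$ so that $a_n\models\pi_q|Aa_{<n}G_{<n}$. Proposition \ref{prop_descr} then gives $G_n$, Morley over $AG_{<n}$, with $a_n\in X^F_{G_n}$.
\end{proof}

\begin{prop}[Domination]\label{prop_dom}
Let $I$ be an infinite Morley sequence over $Aa$ and let $I+J$ be Morley over $A$. If $a\models\pi_q|AIJ$, then $J$ is Morley over $Aa$.
\end{prop}
\begin{proof}
We may assume that $J$ has finite length $m$. If the conclusion fails, take $\phi(x;\bar y)\in L(A)$ with $\phi(a;\bar y)\in q^{(m)}$ and $\models\neg\phi(a;J)$. Consider the movable sequences
\[ F'=K_1+J_1+\dots+K_n+J_n, \]
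where all blocks have length $m$ and $\models\phi(a;K_i)\wedge\neg\phi(a;J_i)$. The empty sequence is one of them, and $n$ is bounded because $p$ is NIP. Choose $F'$ with $n$ maximal. By Proposition \ref{prop_descr}(c), we may assume that $F'$ is Morley over $AIJ$, so that $I+J+F'$ is Morley over $A$.

By compactness, there are an infinite $I'$ and a sequence $K$ of length $m$ such that $I'+K$ is Morley over $Aa$ and $I'+K+J+F'$ is Morley over $A$. Indeed, any finitely many of these conditions can be met inside $I$. Then $\phi(a;K)$ holds and $K+J+F'$ is movable. This contradicts the maximality of $n$.
\end{proof}

\section{Decomposition}\label{sec_main}

For an NIP type $p\in S(A)$, let $\pi^{\st}_p$ be the partial type generated by $p$ and all the $\pi_q$, where $q$ ranges over the global types in finitely many variables that are finitely satisfiable in $A$. We call it the \emph{stable part} of $p$. By Lemma \ref{lem_join} it is generically stable over $A$, and for $a\models p$ and $B\supseteq A$,
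\begin{equation}\label{eq_join}
a\models\pi^{\st}_p|B\iff a\models\pi_q|B\text{ for all such }q.
\end{equation}
Together with Proposition \ref{prop_descr}, this gives point (3) of Theorem \ref{th_intro}. The other two points are the following theorem.

\begin{thm}\label{th_main}
Let $T$ be any theory, let $p=\tp(a/A)$ be an NIP type and let $(A,a)\prec(A',a)$ be $|A|^+$-saturated. Set $p'=\tp(a/A')$. Then $\pi^{\st}_p$ is generically stable over $A$, we have $\pi^{\st}_p|A'\subseteq p'$, and:

(1) For every global $q(y)$ finitely satisfiable in $A$, the partial type $p'(x)\cup(\pi^{\st}_p\otimes q)|_{A'}(x,y)$ implies the complete type $q(y)\otimes p'(x)$ over $A'$.

(2) Let $\lambda\supseteq p$ be Ind-definable over $A$. Assume that for every such $q$, the partial type $p'(x)\cup(\lambda\otimes q)|_{A'}(x,y)$ implies the complete type $q(y)\otimes p(x)$ over $A$. Then $\pi^{\st}_p\subseteq\lambda$.
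\end{thm}

The inclusion $\pi^{\st}_p|A'\subseteq p'$ follows from Fact \ref{fact_heir}. If $A$ is finite, every $q$ is realized in $A$, the type $\pi^{\st}_p$ is generated by $p$ and there is nothing more to prove. So let $A$ be infinite. Both (1) and (2) use the next lemma, which lets us pass from $A$ to $A'$.

\begin{lemma}\label{lem_base}
Let $\lambda\supseteq p$ be Ind-definable over $A$. Assume:
\begin{itemize}
\item[$(*)$] For every global $q(y)$ finitely satisfiable in $A$ and every $\phi(a;y)\in q|Aa$, there is a countable tuple $e$, with $\tp(e/Aa)$ finitely satisfiable in $A$, such that $\phi(a;b)$ holds whenever $b\models q|Ae$ and $a\models\lambda|Aeb$.
\end{itemize}
Then for every such $q$, if $b\models q|A'$ and $a\models\lambda|A'b$, we have $b\models q|A'a$.
\end{lemma}
\begin{proof}
Let $\phi(a;y,c)\in q$, with $\phi(x;y,z)\in L$ and $c\in A'$. We must show that $\phi(a;b,c)$ holds. Let $\mathcal D$ be an ultrafilter on $A^{|z|}$ extending the complete type of $c$ over $A$ in the structure $(A',a)$, and let $r(z)$ be its global average type. Then $r|Aa=\tp(c/Aa)$, so $\phi(a;y,z)$ belongs to $\tilde q=q(y)\otimes r(z)$. Let $e$ be given by $(*)$ for $\tilde q$ and $\phi$. Let $s(w)$ be a global extension of $\tp(e/Aa)$ finitely satisfiable in $A$.

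Suppose that $\chi(z,w)\in(r\otimes s)|Aa$. Then $\{c_0\in A^{|z|}:\chi(c_0,w)\in s\}\in\mathcal D$. By finite satisfiability of $s$, this set is contained in the set defined in $(A,a)$ by $\exists w\,\chi(z,w)$. Hence $(A',a)\models\exists w\,\chi(c,w)$. By saturation, there is $e'$ in $A'$ with $(c,e')\models(r\otimes s)|Aa$.

Since $e'\equiv_{Aa}e$, the tuple $e'$ also witnesses $(*)$. We have $c\models r|Ae'$ and $b\models q|Ae'c$, so $(b,c)\models\tilde q|Ae'$. Finally $a\models\lambda|Ae'bc$, because $e'$ and $c$ lie in $A'$. Thus $\phi(a;b,c)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
(1) By Proposition \ref{prop_dom}, the type $\pi^{\st}_p$ satisfies $(*)$, with $e$ a Morley sequence of $q$ over $Aa$ of length $\omega$. Now apply Lemma \ref{lem_base}.

(2) We first check $(*)$ for $\lambda$. Let $\phi(a;y)\in q|Aa$. By hypothesis and compactness, there are a finite $e\in A'$ and formulas $\theta(y;e)\in q$ and $\delta(x;y,e)$ such that $\delta(x;b,e)\in\lambda$ for $b\models q|A'$, and $\theta(y;e)\wedge\delta(a;y,e)\vdash\phi(a;y)$. By invariance, $\delta(x;b,e)\in\lambda$ as soon as $b\models q|Ae$. So $e$ witnesses $(*)$, and the conclusion of Lemma \ref{lem_base} holds for $\lambda$.

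Fix $q$ finitely satisfiable in $A$, and let $F$ be movable and absorbing for $a$. We show that $\pi_q\subseteq\lambda$. Otherwise, there is a $\pi_q$-small set $D$, definable over some $B\supseteq A$, which contains a realization of $\lambda|B$. After an automorphism over $A$ applied to $B$ and $D$, we may assume that this realization is $a$. Replacing $A'$ by a conjugate over $Aa$, we may also assume that $\tp(A'/Ba)$ is finitely satisfiable in $A$. Then $a\models\lambda|BA'$ by Fact \ref{fact_heir}. As $D$ is $\pi_q$-small, there is $\sigma(x,\bar y)\in\tp(aF/A)$ such that $\sigma(\monster,H)\cap D=\emptyset$ for every $F$-block $H$ which is Morley over $B$.

We build a Morley sequence $G_0+H_0+G_1+H_1+\cdots$ of $q$ over $A'$, made of $F$-blocks, such that each $X^F_{G_k}$ meets $D$ and each $H_k$ is Morley over $B$. This will contradict Lemma \ref{lem_alt}.

Let $J$ be the part built before stage $k$. By extension, take $a'\equiv_{BA'}a$ with $a'\models\lambda|BA'J$. Note that $a'\in D$. Lemma \ref{lem_base}, applied to the types $q^{(n)}$ and transported by an automorphism over $A'$, shows that $J$ is Morley over $A'a'$. Thus $\tp(J/A'a')$ is finitely satisfiable in $A$. So is $\tp(A'/Aa')$, and hence so is $\tp(A'J/Aa')$. Since $\pi_q$ is Ind-definable over $A$, Fact \ref{fact_heir} gives $a'\models\pi_q|A'J$. By Proposition \ref{prop_descr}, there is $G_k$, Morley over $A'J$, with $a'\in X^F_{G_k}$. Take $H_k$ Morley over $BA'JG_k$. This completes the construction.
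\end{proof}

\begin{cor}\label{cor_compr}
An NIP type $p$ is compressible if and only if $\pi^{\st}_p$ is generated by $p$.
\end{cor}
\begin{proof}
If $\pi^{\st}_p$ is generated by $p$, apply point (1) of the theorem and Fact \ref{fact_compr}. If $p$ is compressible, Fact \ref{fact_compr} shows that point (2) applies to the global partial type generated by $p$.
\end{proof}

\begin{rem}
Suppose that $T$ is NIP. The type constructed in \cite[Section 4]{decomp} asserts that certain movable sequences have conjugates that are indiscernible over $\monster$. It is contained in $\pi^{\st}_p$ by Proposition \ref{prop_descr}(c), and it contains $\pi^{\st}_p$ by minimality. The two types are therefore equal, and Simon's type does not depend on the choices made in its construction.
\end{rem}

We turn to Theorem \ref{th_finite}. The first step uses no NIP assumption, and we will need it again for the example.

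\begin{lemma}\label{lem_finite}
Let $(A,a)\prec(A',a)$, let $\pi\supseteq\tp(a/A)$ be generically stable over $A$, and let $\phi(x;y)\in L$. Assume that for every global $q(y)$ finitely satisfiable in $A$, the type $\tp(a/A')\cup(\pi\otimes q)|A'$ implies $\phi$ or implies $\neg\phi$. Then there are $\zeta(x;t)\in L$ and $\eta\in E_\pi$ such that:

(i) every $A$-definable set containing $a$ is $\eta$-large;

(ii) for every finite $A_0\subseteq A$ there is $e\in A$ such that $\zeta(a;e)$ holds and, for each $b\in A_0$, one of the two sets $\zeta(x;e)\wedge\phi(x;b)^\epsilon$ is not $\eta$-large.
\end{lemma}
\begin{proof}
Point (i) holds for any $\eta\in E_\pi$, by Lemma \ref{lem_large}. Given $q$ and $b\models q|A'$, compactness yields $\zeta_q(x)\in\tp(a/A')$ and $\epsilon$ such that $\zeta_q(x)\wedge\phi(x;b)^\epsilon$ is $\pi$-small. By Lemma \ref{lem_large}, this set is not $\eta_q$-large for some $\eta_q\in E_\pi$. That property of $b$ is expressed by a formula $\theta_q(y)\in q|A'$.

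The space of types over $A'$ finitely satisfiable in $A$ is compact, so finitely many $\theta_q$ cover it, and in particular cover $A^{|y|}$. Let $\zeta(x;e)$ and $\eta$ be the conjunctions of the corresponding $\zeta_q$ and $\eta_q$. The tuple $e\in A'$ then satisfies the requirements of (ii) for all $b\in A$ at once. By elementarity, for a finite $A_0$ we can find a suitable tuple in $A$.
\end{proof}

Uniformity follows the method of \cite[Theorem 11]{CS2}, which rests on the following consequence of Matou\v{s}ek's $(p,q)$-theorem \cite{Mat}; see \cite[Fact 4.8]{decomp}.

\begin{fact}\label{fact_pq}
For every NIP formula $\theta(y;w)$ there are $n,N$ with the following property. Let $Y$ be a finite set of $y$-tuples and $W$ a set of $w$-tuples. If every subset of $Y$ of size at most $n$ lies in $\theta(\monster;e)$ for some $e\in W$, then $Y$ is covered by at most $N$ sets $\theta(\monster;e)$ with $e\in W$.
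\end{fact}

\begin{proof}[Proof of Theorem \ref{th_finite}]
Consider any pair of $L$-formulas $\zeta(x;t)$ and $\eta(x_0,\dots,x_{m-1};u)$ such that $\zeta$ implies $x\in X$. The formula
\[ \exists\bar x\Big(\eta(\bar x;u)\wedge\bigwedge_{i<m}\zeta(x_i;t)\wedge\bigwedge_{i<m}\phi(x_i;y)^\epsilon\Big) \]
says that $\zeta(x;t)\wedge\phi(x;y)^\epsilon$ is large. It is NIP for the partition $(y;t,u)$. To see this, apply Lemma \ref{lem_alt} to the NIP set $X^m$, with $\sigma(\bar x,y)=\bigwedge_i\phi(x_i;y)^\epsilon$ and $D$ defined by the other conjuncts. Hence the formula $\theta(y;t,u)$ which says that at least one of the two halves is not large is NIP as well. Let $n,N$ be given by Fact \ref{fact_pq} for $\theta$, and put $\tilde\zeta(x;t_1,\dots,t_N)=\bigwedge_j\zeta(x;t_j)$.

Let $\Sigma_{\zeta,\eta}$ be the following first order statement about a model of $T$ with a predicate for $A$ and constants for $a$: there is $d\in A$ such that point (1) of the theorem holds for $\tilde\zeta$ and $\eta(\bar x;d)$, and any $n$ tuples from $A$ satisfy $\theta(y;e,d)$ for a common $e\in A$ with $\zeta(a;e)$. It implies that point (2) holds for $\tilde\zeta$ and $\eta(\bar x;d)$ too. Indeed, by Fact \ref{fact_pq}, a finite $A_0$ is covered by sets $\theta(\monster;e_j,d)$, $1\leq j\leq N$, with $e_j\in A$ and $\models\zeta(a;e_j)$; and a subset of a non-large set is not large.

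By Theorem \ref{th_main} and Lemma \ref{lem_finite}, each pair $(A,a)$ with $a\in X$ and $|A|\geq2$ satisfies some $\Sigma_{\zeta,\eta}$. By compactness, finitely many pairs $(\zeta,\eta)$ suffice. We merge the corresponding pairs $(\tilde\zeta,\eta)$ into one by adding coordinates to $u$, whose pattern of equalities selects the pair to be used. This is possible because $|A|\geq2$.
\end{proof}

\subsection{Stable independence}

When $\tp(a/A)$ is NIP, write $a\perp^{\st}_AB$ if $a$ realizes $\pi^{\st}_{\tp(a/A)}|AB$. This relation is invariant and satisfies extension. By Corollary \ref{cor_compr}, it holds for all $B$ exactly when $\tp(a/A)$ is compressible. By \cite[Proposition 2.6]{decomp}, it holds if one of $\tp(a/AB)$ and $\tp(B/Aa)$ does not fork over $A$.

A related notion of independence was defined over saturated models in \cite[Section 3]{distal}. Using the largest generically stable type in place of $\pi^{\st}_p$, one gets the GS-independence of \cite{KRS}, whose symmetry and right transitivity are posed there as a question. We do not answer that question, but $\perp^{\st}$ has both properties.

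\begin{thm}
Let $\tp(a/A)$ and $\tp(b/A)$ be NIP.

(1) $a\perp^{\st}_Ab$ if and only if $b\perp^{\st}_Aa$.

(2) If $A\subseteq B\subseteq C$, $a\perp^{\st}_AB$ and $a\perp^{\st}_BC$, then $a\perp^{\st}_AC$.
\end{thm}
\begin{proof}
By \eqref{eq_join}, it is enough to check condition (c) of Proposition \ref{prop_descr} for each $q$ finitely satisfiable in $A$. Below, $\pi_q$ is the type attached to $\tp(a/A)$.

(1) Assume that $a\perp^{\st}_Ab$, and let $F$ be movable for $b$. Let $I$ be an infinite Morley sequence over $Aab$. By Lemma \ref{lem_slide}, we may move $F$ over $Ab$ so that $I+F$ is Morley over $A$. Fact \ref{fact_heir} gives $a\models\pi_q|AbI$. By extension, we may move $F$ again, over $AbI$, so that $a\models\pi_q|AbIF$. Now $F$ is Morley over $Aa$ by Proposition \ref{prop_dom}.

(2) Let $F$ be movable for $a$ over the base $A$, and let $I$ be an infinite Morley sequence over $Ba$. Fact \ref{fact_heir} gives $a\models\pi_q|BI$, so we may move $F$ over $Aa$ to make it Morley over $BI$. Then $F$ is movable for $a$ over the base $B$. Since $q$ is finitely satisfiable in $B$ and $a\perp^{\st}_BC$, some conjugate of $F$ over $Ba$ is Morley over $C$.
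\end{proof}

\subsection{NIP formulas}

We end by showing that NIP for the type cannot be replaced by NIP for the formula that one wants to decide.

\begin{thm}\label{th_example}
There are a theory $T$, a formula $\phi(x;y)$ of VC-dimension at most $2$ and a type $p=\tp(a/A)$ with the following property. For every $(A,a)\prec(A',a)$ and every $\pi$ generically stable over $A$ and consistent with $p$, there is a global type $q(y)$ finitely satisfiable in $A$ such that $\tp(a/A')\cup(\pi\otimes q)|A'$ implies neither $\phi$ nor $\neg\phi$.
\end{thm}
\begin{proof}
\emph{The theory.} The language has two unary predicates, which split the universe into \emph{points} and \emph{colours}, and a ternary relation $x<_zx'$ between two points and a colour. Let $\mathcal K$ be the class of finite structures in which:

-- each $<_z$ is a strict partial order, and the $<_z$-predecessors of any point form a chain;

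-- two distinct points are comparable for at most one colour.

\noindent A subset $B$ of a structure is \emph{closed} if, whenever $x<_zx'$ with $x'\in B$ and one of $x,z$ lies in $B$, both of them do. This notion is transitive, and the empty set is closed.

Suppose that $C_1,C_2\in\mathcal K$ intersect in a set $B$ which is closed in both. Let $C$ be their union, with no new relations. If $z,x'\in C_1$ and the relation $x<_zx'$ comes from $C_2$, then $z,x'\in B$, so $x\in B$. Hence the $<_z$-predecessors of $x'$ in $C$ are those it has in $C_1$. The same holds with $C_1$ and $C_2$ exchanged, and the first axiom follows for $C$. If two points of $B$ are comparable for some colour, that colour lies in $B$. The second axiom follows, and both $C_i$ are closed in $C$.

The Fra\"{\i}ss\'e construction with closed embeddings now yields a countable structure $M$, the union of a chain of closed substructures from $\mathcal K$, with two properties. First, if $B$ is closed in $M$ and in $C\in\mathcal K$, then $C$ has a closed embedding into $M$ over $B$. Second, isomorphisms between finite closed subsets of $M$ extend to automorphisms. Let $T=\mathrm{Th}(M)$, let $y=(z,v)$ and let $\phi(x;y)$ be $x<_zv$.

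If three distinct points satisfy $\phi(x;z,v)$, they form a chain $x_1<_zx_2<_zx_3$. If $x_2$ and $x_3$ also satisfy $\phi(x;z',v')$, they are comparable for $z'$. Then $z'=z$, and $x_1$ satisfies $\phi(x;z',v')$ too. So no three points are shattered.

\smallskip
\emph{The type.} By the first property of $M$, we can choose pairwise disjoint finite substructures of $M$, called \emph{pieces}, such that any finite union of pieces is closed and has no relations other than those of the pieces. We arrange that each non-empty member of $\mathcal K$ occurs infinitely often as a piece. Applying the second property to finite unions of pieces, we get:
\begin{itemize}
\item[$(\dagger)$] Let $W$ be a union of pieces. Let $S,S'$ be closed subsets of finite unions of pieces, both disjoint from $W$. Then every isomorphism from $S$ to $S'$ is elementary over $W$.
\end{itemize}
An \emph{$n$-chain} is a piece consisting of one colour $z$ and points $c_0<_z\dots<_zc_n$. Let $A$ be the union of infinitely many one-point pieces and of one $n$-chain $A_n$ for each $n\geq1$, chosen so that infinitely many pieces of each isomorphism type remain outside $A$. Let $b_n$ be the pair formed by the colour and the top point of $A_n$. Let $a$ be a one-point piece outside $A$, and $p=\tp(a/A)$. Singletons are closed, so by $(\dagger)$ every point of a piece outside $A$ realizes $p$.

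Let $\pi$ be generically stable over $A$ and consistent with $p$. Adding $p$ to it, we may assume that $\pi\supseteq p$.

\smallskip
\emph{Claim: the points $c_0,\dots,c_n$ of an $n$-chain outside $A$ form a $\pi$-sequence.}

We have $c_0\models p$. Fix $1\leq k\leq n$ and $N<\omega$. Take a piece outside $A$ with one colour $z'$, a chain $c'_0<_{z'}\dots<_{z'}c'_{k-1}$, and pairwise incomparable points $a_1,\dots,a_N$ above $c'_{k-1}$. The set $\{a_1,\dots,a_N\}$ is closed in that piece and carries no relation. By $(\dagger)$, it has the same type over $A$ as $N$ one-point pieces outside $A$. Since $A$ contains infinitely many one-point pieces, $(\dagger)$ also shows that $\tp(a_{<j}/Aa_j)$ is finitely satisfiable in $A$. By Fact \ref{fact_heir}, $(a_1,\dots,a_N)$ is a $\pi$-sequence.

The sets $\{z',c'_0,\dots,c'_{k-1},a_j\}$ and $\{z,c_0,\dots,c_k\}$ are closed in their pieces and isomorphic. So $c'_{<k}a_j\equiv_Ac_{<k}c_k$ for all $j$. It follows that any $Ac_{<k}$-definable set containing $c_k$ contains a $\pi$-sequence of length $N$. As $N$ is arbitrary, no such set is $\pi$-small, by Lemma \ref{lem_large}. This proves the claim.

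\smallskip
\emph{Conclusion.} Suppose that no $q$ is as in the statement. Lemma \ref{lem_finite} gives $\zeta(x;t)$ and $\eta(x_0,\dots,x_{m-1})\in E_\pi$. Choose more than $|t|$ integers $n\geq m$ such that $A_n$ contains no parameter of $\eta$. Apply point (ii) of that lemma to a finite set containing the corresponding $b_n$, and obtain $e\in A$. For one of these $n$, the piece $A_n$ is disjoint from $e$. Let $W$ be the union of the pieces that meet $e$ or the parameters of $\eta$, and let $c_0,\dots,c_n$ be the points of $A_n$.

By $(\dagger)$, each $c_k$ has the same type as $a$ over $W$, so $\zeta(c_k;e)$ holds. By $(\dagger)$ again, $A_n$ has the same type over $W$ as an $n$-chain outside $A$. So $\eta(c_0,\dots,c_{m-1})$ holds by the claim. Since $\phi(c_k;b_n)$ holds for $k<m$, the set $\zeta(x;e)\wedge\phi(x;b_n)$ is $\eta$-large. The set $\zeta(x;e)\wedge\neg\phi(x;b_n)$ contains $a$, so it is $\eta$-large by point (i). This contradicts the choice of $e$.
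\end{proof}

\end{document}
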